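# The Complete One-Loop Energy of Multi-Quanta Higgs Bags

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the one-loop energy of a Higgs bag holding $N$ quanta of a complex scalar field in $3+1$ dimensions. The background is the exact classical ground state, and we include the fluctuations of both fields and their mixing. For large $N$ we obtain a closed formula with error $O(N^{1/2})$, to be compared with a classical energy of order $N^{3/4}$. The one-loop coefficient does not saturate: $C_1(N)\sim1.62\times10^{-4}\,N\ln N$, with a prefactor independent of the couplings and of the renormalization scheme. We also bound the matter loop alone, for every $N$ and every shape of the bag. At $g=\lambda=1$ it changes the ground-state energy by between $-0.97\%$ and $+0.22\%$.

## I. Introduction

Particles that owe their mass to a Higgs field can lower their energy by sharing a region in which that field vanishes. The resulting bags are the non-topological solitons of Friedberg, Lee and Sirlin [1]. Like Q-balls [2], they are stabilized by a conserved charge $N$. Their classical energy grows only as $N^{3/4}$.

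Crichigno and Shuryak [3] proposed such bags as a model for bound states of many heavy Standard Model quanta, and asked how the coefficient $C_1$ in

$$E(N)=E_{cl}(N)\Big[1+\frac{g^2}{4\pi}C_1(N)+\dots\Big]\tag{1}$$

depends on $N$. Using the phase-shift method of Farhi *et al.* [4] and Graham [5], they evaluated the loop of the matter field numerically on Gaussian Higgs profiles. Higgs fluctuations were left out. At $g=\lambda=1$ they fitted $C_1=1.64-2.04N^{-0.03}$, and concluded that the loop expansion stays under control at very large $N$.

Later work has treated classical bags of $W$, $Z$ and top quanta [6], the one-loop energy of a one-dimensional bright soliton [7], and lattice Hartree dynamics in the present model [8]. The closest work to ours is that of Kim, Nugaev and Shnir [9]. Assuming a mass hierarchy, they added the local Coleman–Weinberg potential [10] of the Higgs field to the classical action. They observed that it induces a repulsion between the quanta which flattens large solitons. This mechanism is theirs. They did not evaluate the fluctuation determinant of the soliton or estimate the terms omitted from the local potential.

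Here we evaluate that determinant at large $N$, with an error bound. Theorem 1 gives every term down to and including the order of the classical energy. To our knowledge no such formula was known. Theorem 2 replaces the numerical matter-loop result of [3] by explicit bounds valid for all $N$.

Section II describes the classical bag and Section III sets up the determinants. Section IV estimates the matter loop, and Section V the Higgs loop and the mixing. The results are in Section VI, and the classical estimates are proved in the Appendix.

## II. The classical bag

The model is

$$\mathcal L=\tfrac12(\partial\phi)^2-U(\phi)+|\partial\psi|^2-g\phi^2|\psi|^2,\qquad U=\frac{\lambda}{4!}\chi^2,\quad \chi=\phi^2-v^2 .$$

We write $M^2=gv^2$, $m^2=\lambda v^2/3$ and $U_0=U(0)$. In estimates we set $v=1$, and $c,C$ denote positive constants independent of $N$. Profiles $\phi$ are smooth, with $\phi-v$ and $\nabla\phi$ decaying exponentially.

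Let $\omega^2$ be the bottom of the spectrum of $L=-\Delta+g\phi^2$. The classical energy $E_{cl}(N)$ is the infimum of

$$E_N[\phi]=T+P+N\omega,\qquad T=\tfrac12\int|\nabla\phi|^2,\quad P=\int U(\phi).$$

The infimum is attained. Indeed, replacing $\phi$ by $\min(|\phi|,v)$ and rearranging $v-\phi$ symmetrically does not raise $T$, $P$ or $\omega$. A radial minimizing sequence is bounded in $H^1$, hence compact in $L^3$ [11], and $\omega$ is continuous under $L^3$ convergence.

If $E_{cl}<NM$, such a minimizer has $\psi=e^{-i\omega t}f(r)/\sqrt2$, where

$$\Delta f=(g\phi^2-\omega^2)f,\qquad \Delta\phi=gf^2\phi+U'(\phi),\qquad N=\omega\int f^2 .\tag{2}$$

Here $f>0$ decreases and $0<\phi<v$ increases with $r$. We call this solution the bag.

Rescaling $L$ shows that, for any profile and $0<\alpha\le1$,

$$E_N[\phi(\cdot/\alpha)]\le\alpha T+\alpha^3P+N\omega/\alpha .\tag{3}$$

Equality holds at $\alpha=1$. A profile that is optimal under dilations therefore satisfies $T+3P\le N\omega$, and so $T\le E_N/2$.

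For the bag define

$$R=\pi/\omega,\qquad A=f(0),\qquad f_0=A\,\frac{\sin\omega r}{\omega r}.$$

Let $\rho$ be the radius at which $\phi=v/2$, and put $d=|r-\rho|$. The next lemma adds error estimates to the familiar picture of [1,12].

**Lemma 1.** *For large $N$:*

(a) *$\rho=R+O(1)$, $A=\sqrt{2U_0}\,R+O(1)$, $N=4U_0R^4+O(R^3)$, and $E_{cl}=\frac{16\pi}3U_0R^3+O(R^2)$.*

(b) *For $r\le\rho$, the functions $\phi$ and $f-f_0$ and their first two derivatives are $O(e^{-cd})$. For $r\ge\rho$ the same holds for $v-\phi$ and $f$.*

(c) *For $r\le\rho$, $\;cd-C\le f\le C(1+d)$.*

## III. Quantum corrections: general formulas

### A. Static backgrounds

Consider a real field with squared mass $W(x)$ tending to $W_\infty$. Its vacuum energy is

$$\mathcal E[W]=-\frac1{4\sqrt\pi}\int_0^\infty\frac{dt}{t^{3/2}}\,{\rm Tr}\big(e^{-t(-\Delta+W)}-e^{-t(-\Delta+W_\infty)}\big),\tag{4}$$

dimensionally regularized and renormalized in the $\overline{\rm MS}$ scheme at scale $\mu$.

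Let $\beta_u$, $0\le u\le1$, be a closed Brownian loop of duration $t$, with $\langle\beta_u^i\beta_{u'}^j\rangle=2t\,\delta^{ij}u(1-u')$ for $u\le u'$. Put $W_u=W(x+\beta_u)$ and $\bar W=\int_0^1W_u\,du$. For $W\ge0$ the Feynman–Kac formula gives

$$\mathcal E[W]=\int[\mathcal V(W)-\mathcal V(W_\infty)]+\mathcal D[W],\qquad \mathcal V(W)=\frac{W^2}{64\pi^2}\Big(\ln\frac{|W|}{\mu^2}-\frac32\Big),\tag{5}$$

$$\mathcal D[W]=\int_0^\infty\frac{dt}{32\pi^2t^3}\int d^3x\,\langle J\rangle,\qquad J=\int_0^1e^{-tW_u}du-e^{-t\bar W}.\tag{6}$$

Since $\langle J\rangle=O(t^3)$, the term $\mathcal D$ needs no renormalization. By Jensen's inequality $J\ge0$, which is the Golden–Thompson–Symanzik bound [13].

The matter loop is $2\mathcal E[g\phi^2]$. References [3,4] renormalize it on shell, so that the Higgs tadpole vanishes and the Higgs pole and residue are unchanged. We convert to that scheme for $m<2M$.

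After subtraction at zero momentum, the term quadratic in $\chi$ has the kernel

$$F(q^2)=\frac{g^2}{32\pi^2}\int_0^1dx\,\ln\Big[1+x(1-x)\frac{q^2}{M^2}\Big].$$

The on-shell conditions add the counterterms $-[F+m^2F']\chi^2-4v^2F'|\nabla\phi|^2$, with $F$ and $F'$ evaluated at $q^2=-m^2$. With $\eta=x(1-x)m^2/M^2$, define

$$a_1=6\int_0^1\frac{x(1-x)}{1-\eta}dx\ge1,\qquad a_2=\int_0^1\Big[\ln(1-\eta)+\frac\eta{1-\eta}\Big]dx\ge0,$$

$$\delta=\frac{g\,a_1}{24\pi^2},\qquad \epsilon=\frac{3g^2}{8\pi^2\lambda}(1+2a_2).$$

The on-shell matter loop is then

$$E_{vac}[\phi]=\int U_1(\phi)+2\mathcal D[g\phi^2]-\delta\,T,\tag{7}$$

$$U_1=\frac{g^2\chi^2}{32\pi^2}\Big[2\int_0^1(1-x)\ln\Big(1+\frac{x\chi}{v^2}\Big)dx-a_2\Big].$$

The bracket increases with $\chi$ and equals $-\frac12-a_2$ at $\phi=0$. Hence

$$U_1\ge-\epsilon U,\qquad U_1(0)=-\epsilon U_0,\qquad U_1\le0\ \text{ for }|\phi|\le v.\tag{8}$$

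### B. The rotating bag

Now let all fields fluctuate: $\phi\to\phi+\xi$ and $\psi=e^{-i\omega t}(f+\xi_1+i\xi_2)/\sqrt2$. At Euclidean frequency $\nu$ the fluctuation operator is

$$K(\nu)=\begin{pmatrix}\nu^2+H&b&0\\ b&\nu^2+L-\omega^2&2\omega\nu\\0&-2\omega\nu&\nu^2+L-\omega^2\end{pmatrix},$$

where

$$H=-\Delta+W,\qquad W=gf^2+U''(\phi),\qquad b=2g\phi f .$$

From now on $W$ denotes this function.

The one-loop energy at fixed charge is half the sum of the normal frequencies in the rotating frame, with zero modes contributing nothing [1,14]. Equivalently,

$$E_1=\int_0^\infty\frac{d\nu}{2\pi}\ln\det\big[K(\nu)/K_0(\nu)\big].$$

A subscript $0$ on an operator means that it is evaluated in the vacuum at the same $\omega$. We use the $\overline{\rm MS}$ scheme for $E_1$. Renormalization requires $|\psi|^2$ and $|\psi|^4$ couplings, which we set to zero at the scale $\mu$. Other choices are discussed in Section VI.

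On an eigenvalue $E^2$ of $L$, the lower $2\times2$ block has determinant $[\nu^2+(E-\omega)^2][\nu^2+(E+\omega)^2]$. Since $E\ge\omega$, this mode contributes $E$, as in [3]. Eliminating the block leaves the operator

$$S(\nu)=\nu^2+H-\Sigma(\nu),\qquad \Sigma=b\,G(\nu)\,b,\qquad G(\nu)={\rm Re}\,[L+(\nu+i\omega)^2]^{-1}.$$

Put $Z=(\nu^2+H)^{-1/2}\Sigma\,(\nu^2+H)^{-1/2}$. Then

$$E_1=2\mathcal E[g\phi^2]+\mathcal E[W]+E_{mix},\tag{9}$$

$$E_{mix}=\int_0^\infty\frac{d\nu}{2\pi}\big[\ln\det(1-Z)+{\rm Tr}\,Z_0\big]+\Gamma .\tag{10}$$

Here $Z_0$ has vacuum propagators but the same vertices $b$. The term $\Gamma$ restores this subtracted diagram in renormalized form:

$$\Gamma=\frac1{32\pi^2}\int\frac{d^3q}{(2\pi)^3}|\hat b(q)|^2\int_0^1dx\,\ln\frac{xm^2+(1-x)M^2+x(1-x)(q^2-\omega^2)}{\mu^2}.$$

We need one positivity property. Let $\Pi$ project on $f$. On $f$ the operator $G(\nu)$ equals $(\nu^2+4\omega^2)^{-1}$, and on the complement it is at most $(\nu^2+L-\omega^2)^{-1}$. Thus

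$$0\le G(\nu)\le G(0):=\frac{\Pi}{4\omega^2}+\frac{1-\Pi}{L-\omega^2}.$$

Second-order perturbation theory for $\omega^2$ shows that the quadratic part of $N\omega[\phi+\xi]$ is $\frac12\int gf^2\xi^2-\frac12\langle b\xi,G(0)b\xi\rangle$. So $H-\Sigma(0)$ is exactly the Hessian of $E_N$, which is nonnegative at a minimizer. Therefore

$$H\ge\Sigma(\nu)\ge0,\qquad S(\nu)\ge\nu^2 .\tag{11}$$

In particular (4) defines $\mathcal E[W]$ even if $W$ is negative near the wall.

## IV. Estimate of the matter loop

A derivative expansion in $1/(g\phi^2)$ cannot be justified term by term inside the bag, where the quanta are massless. We use an inequality instead.

**Lemma 2.** *For every profile,*

$$0\le2\mathcal D[g\phi^2]\le\frac{g}{24\pi^2}\int|\nabla\phi|^2 .$$

The proof treats one coordinate at a time with matrix-valued potentials. We borrow this idea from Laptev and Weidl [15], and the use of a matrix Riccati equation from Benguria and Loss [16].

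*Proof.* Only the upper bound remains. We may assume that $\phi-v$ has compact support and replace $g\phi^2$ by $V=g\phi^2+m_0^2$. Since $J\ge0$, Fatou's lemma removes both modifications at the end. Put $n=\sqrt V$, so that $|\nabla n|^2\le g|\nabla\phi|^2$.

*Step 1: one dimension.* Let $Q(z)$ be a smooth positive real symmetric matrix, equal to $Q_\infty$ for large $|z|$. The Gelfand–Yaglom formula [17] reads

$$\ln\det\frac{-\partial_z^2+Q^2}{-\partial_z^2+Q_\infty^2}=\int{\rm Tr}(X-Q_\infty)\,dz,\qquad X'+X^2=Q^2,$$

where $X$ is symmetric and tends to $Q_\infty$ at both ends.

Write $X=Q+Y$ and $B=(2Q)^{-1}$. Multiplying the Riccati equation by $B$ and taking the trace gives

$${\rm Tr}\,Y={\rm Tr}(B'Y-BY^2)-\big({\rm Tr}\,BX+\tfrac12\ln\det Q\big)' .$$

The total derivative integrates to zero. In an eigenbasis of $Q(z)$,

$${\rm Tr}\,BY^2=\tfrac12\sum_{a,b}(B_a+B_b)Y_{ab}^2,\qquad B'_{ab}=-\frac{(Q^2)'_{ab}}{2Q_aQ_b(Q_a+Q_b)} .$$

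Maximizing over each $Y_{ab}$, we obtain

$$\ln\det\frac{-\partial_z^2+Q^2}{-\partial_z^2+Q_\infty^2}-\int{\rm Tr}(Q-Q_\infty)\,dz\le\int dz\sum_{a,b}\frac{[(Q^2)'_{ab}]^2}{4Q_aQ_b(Q_a+Q_b)^3}.\tag{12}$$

*Step 2: three dimensions.* In (6), switch on the three components of $\beta$ one after another. This writes $2\mathcal D=D_1+D_2+D_3$. The increment $D_j$ is the left side of (12) for

$$z=x_j,\qquad Q^2=k^2-\Delta_y+V,\qquad y=(x_1,\dots,x_{j-1}),$$

integrated over $x_{j+1},\dots,x_3$ and over $d^{4-j}k/(2\pi)^{4-j}$. The momentum $k$ includes the frequency.

To apply (12), put $y$ in a periodic box and keep finitely many Fourier modes. The left side has a nonnegative proper-time integrand by the Golden–Thompson inequality [13], so Fatou's lemma applies to it. The proper-time integrand on the right is at most $Ct^2(4\pi t)^{-(5-j)/2}\,{\rm Tr}\,e^{-t(m_0^2-\Delta_y)}$, so the mode cutoff is removed by dominated convergence. The box is removed in the same way from (13) below, whose kernel is dominated by the free massive one.

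For $j=1$, $Q$ is a number and the $k$ integral is elementary. It gives $D_1\le\|\partial_1n\|_2^2/48\pi^2$.

For $j=2,3$, use

$$\frac1{Q_aQ_b(Q_a+Q_b)^3}=\int d\tau\,\tau^2\,\frac{e^{-Q_a|\tau|}}{2Q_a}\frac{e^{-Q_b|\tau|}}{2Q_b}$$

and Parseval's identity in $k$. The result is

$$D_j\le\frac14\int d^3x\int d^4x'\,\tau^2\,\mathcal G(x,x')^2\,\partial_jV(y)\,\partial_jV(y').\tag{13}$$

Here $\mathcal G$ is the Green function of $-\Delta+V$ on $\mathbb R^4$, with $V$ frozen in all variables except $y$. The variable $\tau$ is the separation along one of the $5-j$ directions in which the frozen potential is constant.

We have

$$\partial_jV(y)\,\partial_jV(y')\le2(\partial_jn(y))^2V(y')+2(\partial_jn(y'))^2V(y).$$

By rotational symmetry in the flat directions, $\tau^2$ may be replaced by the upper bound $|x-x'|^2/(5-j)$. With $\mathcal G_0=(4\pi^2|x-x'|^2)^{-1}$ this yields

$$D_j\le\frac{\|\partial_jn\|_2^2}{4\pi^2(5-j)}\,\sup_x\int d^4x'\,\frac{V\mathcal G^2}{\mathcal G_0}.$$

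*Step 3: the Green function.* Away from the pole, $\mathcal G_0$ is harmonic and $\Delta\mathcal G=V\mathcal G$. Hence

$$\Delta\frac{\mathcal G^2}{\mathcal G_0}=2\frac{V\mathcal G^2}{\mathcal G_0}+2\mathcal G_0\Big|\nabla\frac{\mathcal G}{\mathcal G_0}\Big|^2 .$$

The function $\mathcal G^2/\mathcal G_0$ has unit flux at the pole and none at infinity. Integration gives $\int V\mathcal G^2/\mathcal G_0\le\frac12$.

Thus $D_j\le j\,\|\partial_jn\|_2^2/48\pi^2$ for $j=1,2,3$. Averaging over the orderings of the coordinates proves the lemma. ∎

By Lemma 1 the bag has $T=O(R^2)$. Equation (5) therefore gives

$$2\mathcal E[g\phi^2]=-\tfrac{8\pi}3R^3\,\mathcal V(M^2)+O(R^2).\tag{14}$$

## V. Calculational details

Put $s=1+(\rho-r)_+$ and $\sigma=[1+(r-\rho)_+]^{-2}$. By Lemma 1,

$$W\ge cs^2-C,\qquad|\nabla W|\le Cs\sigma,\qquad|\nabla^2W|\le C\sigma,\qquad |b|+|\nabla b|\le Ce^{-cd},$$

and $W\to m^2$ exponentially outside the bag. We can therefore choose a smooth $w\ge0$, supported in $d\le C$ and bounded with its derivatives uniformly in $N$, such that

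$$\tilde W=W+w\ge cs^2 .$$

We write $\tilde H=H+w\ge c$.

### A. The Higgs loop

**Lemma 3.**

$$\mathcal E[W]=\int_{r<R}\Big[\mathcal V\big(gf_0^2-\tfrac12m^2\big)-\mathcal V(m^2)+\frac{g}{96\pi^2}|\nabla f_0|^2\Big]+O(R^2).$$

*Proof.* We first treat $\tilde W$, dropping the tilde in this paragraph and the next. Taylor's formula gives

$$J=t^2\int_0^1du\,(W_u-\bar W)^2\int_0^1d\theta\,(1-\theta)\,e^{-t[\bar W+\theta(W_u-\bar W)]}.$$

Let $\beta_*=\max_u|\beta_u|$. Along the loop, $s$ and $\sigma$ change by at most a factor $(1+\beta_*)^2$. Every exponential that occurs is therefore bounded by $Ce^{-ct}(1+\beta_*)^8(1+ts^2)^{-4}$.

Replace $W_u-\bar W$ by $\nabla W(x)\cdot(\beta_u-\bar\beta)$, and replace the exponent by $-tW(x)$. Up to powers of $1+\beta_*$, the first replacement changes $(W_u-\bar W)^2$ by at most $C\sigma^2s\beta_*^3$. The second changes the exponent by at most $Ct\sigma s\beta_*$. We have $\langle\beta_*^p\rangle\propto t^{p/2}$, and extra powers of $t$ are absorbed by $e^{-ct}$. Each component of $\beta_u-\bar\beta$ has variance $t/6$. Hence

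$$\Big|\langle J\rangle-\frac{t^3}{12}|\nabla W|^2e^{-tW}\Big|\le C\sigma^2\,\frac{t^{7/2}s+t^{9/2}s^3}{(1+ts^2)^4}.\tag{15}$$

Integrated against $dt/t^3$, the right side is $C\sigma^2s^{-2}$, whose spatial integral is $O(R^2)$. Thus

$$\mathcal D[\tilde W]=\frac1{384\pi^2}\int\frac{|\nabla\tilde W|^2}{\tilde W}+O(R^2).$$

The exterior and the shell $d\le C$ contribute $O(R^2)$ to this integral and to the local term in (5). Deeper inside,

$$\tilde W=gf_0^2-\tfrac12m^2+O(e^{-cd}),\qquad |\nabla\tilde W|^2/\tilde W=4g|\nabla f_0|^2+O(s^{-2}).$$

This proves the stated formula for $\mathcal E[\tilde W]$.

It remains to show that $\mathcal E[W]-\mathcal E[\tilde W]=O(R^2)$. Split (4) at $t=1$.

For $t\le1$, the estimate (15) holds for $W$ as well as for $\tilde W$. The renormalized local term from this range is an entire function of the potential. The local and gradient terms of $W$ and $\tilde W$ differ only on the support of $w$, where they are bounded. This range therefore contributes $O(R^2)$.

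For $t\ge1$, put $H_\theta=H+\theta w$. By (11), $H_\theta\ge c\theta$. Also $W\ge-m^2/2$, so ${\rm Tr}(we^{-H_\theta})\le C\int w\le CR^2$. Duhamel's formula gives

$$0\le{\rm Tr}(e^{-tH}-e^{-t\tilde H})=t\int_0^1d\theta\,{\rm Tr}(we^{-tH_\theta})\le CR^2\,t\int_0^1e^{-c\theta(t-1)}d\theta\le CR^2 .$$

Since $t^{-3/2}$ is integrable on $t\ge1$, the proof is complete. ∎

### B. The mixing term

The vertex $b$ is confined to the wall. The difficulty is that it couples to light interior modes and to the zero modes of the bag.

**Lemma 4.** $E_{mix}=O(R^2)$.

*Proof.* Clearly $|\Gamma|\le C\|b\|_{H^1}^2=O(R^2)$. We split the integral in (10) at a large, $N$-independent frequency $\nu_0$.

*High frequencies.* By the Feynman–Kac formula, the kernels of $(\nu^2+H)^{-1}$ and $[L+(\nu+i\omega)^2]^{-1}$ are bounded in modulus by

$$\Upsilon(x-x')=\frac{e^{-\nu|x-x'|/2}}{4\pi|x-x'|}.$$

The same holds for their vacuum versions.

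By the resolvent identity, ${\rm Tr}Z-{\rm Tr}Z_0$ is a sum of triangle diagrams. Each has two vertices $b$ and one vertex $W-m^2$ or $g\chi$. The third vertex is at most $C(1+d)^2$, while $b$ decays exponentially in $d$. Three kernels $\Upsilon$ with two relative integrations scale as $\nu^{-3}$, and four kernels with three relative integrations scale as $\nu^{-5}$. Hence

$$|{\rm Tr}Z-{\rm Tr}Z_0|\le CR^2\nu^{-3},\qquad {\rm Tr}Z^2\le CR^2\nu^{-5}.$$

Since $\|Z\|\le C\nu^{-4}\le\frac12$, we have $|\ln\det(1-Z)+{\rm Tr}Z|\le{\rm Tr}Z^2$. This range contributes $O(R^2)$.

*Low frequencies.* The vacuum propagators are massive, so ${\rm Tr}Z_0=O(R^2)$. To treat the determinant we first bound $\Sigma$.

The operator $L$ dominates $-\Delta+\frac14M^2\mathbf 1_{r>\rho}$. After rescaling by $\rho$, the low eigenvalues of this well converge to the Dirichlet eigenvalues $\pi^2,(4.49\ldots)^2,\dots$ of the unit ball. For large $N$ the spectrum of $L$ apart from $\omega^2$ therefore lies above $\frac32\omega^2$. It follows that

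$$G(\nu)\le G(0)\le3L^{-1}.$$

Along any ray and for $r<\rho$, a function $\xi$ satisfies

$$r^2\xi(r)^2\le2\int_\rho^{\rho+1}r'^2\xi^2\,dr'+2(1+d)\int_r^{\rho+1}r'^2(\partial_{r'}\xi)^2\,dr' .$$

Multiply by $b^2\le Ce^{-cd}$ and integrate. Since $g\phi^2\ge M^2/4$ for $r\ge\rho$, we find $b^2\le CL$. Thus $\|\Sigma\|\le C$.

The kernel of $L^{-1}$ is at most $(4\pi|x-x'|)^{-1}$, and that of $\tilde H^{-1}$ is at most $e^{-c|x-x'|}$ times the same function. Consequently

$${\rm Tr}\,\tilde H^{-1}\Sigma\le CR^2,\qquad{\rm Tr}(\tilde H^{-1}w)^2\le CR^2 .$$

So $\Xi=\tilde H^{-1/2}(w+\Sigma)\tilde H^{-1/2}$ has ${\rm Tr}\,\Xi^2\le CR^2$. The number $n_*$ of its eigenvalues above $\frac12$ is at most $CR^2$. On a subspace of codimension $n_*$ we have $S\ge\tilde H-w-\Sigma\ge\frac12\tilde H$.

Since $\nu^2+H=S+\Sigma$,

$$-\ln\det(1-Z)=\sum_i\ln(1+\gamma_i),$$

where $\gamma_1\ge\gamma_2\ge\dots\ge0$ are the eigenvalues of $S^{-1/2}\Sigma S^{-1/2}$. By (11), each $\gamma_i\le C/\nu^2$. By the min–max principle, $\gamma_{n_*+i}$ is at most twice the $i$-th eigenvalue of $\tilde H^{-1/2}\Sigma\tilde H^{-1/2}$. Therefore

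$$0\le-\ln\det(1-Z)\le CR^2\big[1+\ln(1+C/\nu^2)\big].$$

This is integrable at $\nu=0$. ∎

## VI. Results

### A. The complete one-loop energy

Let $j(x)=\sin x/x$, and define

$$I=\int_0^\pi j^4x^2dx={\rm Si}(2\pi)-\tfrac12{\rm Si}(4\pi)\approx0.672,\qquad \ell_k=\frac{\int_0^\pi j^k\ln(j^2)\,x^2dx}{\int_0^\pi j^kx^2dx}.$$

The Fourier series of $\ln\sin x$ gives

$$\ell_0=\tfrac23-2\ln2\pi-\frac{3\zeta(3)}{\pi^2},\qquad \ell_2=3-2\ln2\pi-\frac{{\rm Si}(2\pi)}\pi ,$$

while $\ell_4\approx-0.65$.

**Theorem 1.** *Fix $g,\lambda,v,\mu>0$. Let $A$ and $\omega=\pi/R$ be the central amplitude and frequency of the bag, and put $\Lambda=\ln(gA^2/\mu^2)$. As $N\to\infty$,*

$$\begin{aligned}E_1={}&\frac{I\,g^2A^4R^3}{16\pi^4}\Big(\Lambda+\ell_4-\frac32\Big)-\frac{g\,m^2A^2R^3}{32\pi^3}(\Lambda+\ell_2-1)+\frac{m^4R^3}{192\pi}(\Lambda+\ell_0)\\&+\frac{gA^2R}{48\pi}-\frac{4\pi R^3}3\big[2\mathcal V(M^2)+\mathcal V(m^2)\big]+O(N^{1/2}).\end{aligned}\tag{16}$$

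*In particular,*

$$C_1(N)=\frac{3I}{128\pi^4}\,N\Big[\ln\frac{g^2U_0N}{\mu^4}+2\ell_4-3\Big]+O(N^{3/4}\ln N).\tag{17}$$

*Proof.* Insert (14) and Lemmas 3 and 4 into (9). With $y=gf_0^2$,

$$64\pi^2\,\mathcal V\big(y-\tfrac12m^2\big)=y^2\Big(\ln\frac y{\mu^2}-\frac32\Big)-m^2y\Big(\ln\frac y{\mu^2}-1\Big)+\frac{m^4}4\ln\frac y{\mu^2}+\text{remainder}.$$

The remainder is $O(1/y)$ for $y\ge m^2$ and $O(1+|\ln y|)$ otherwise. Since $c(R-r)^2\le y\le C(R-r)^2$, it integrates to $O(R^2)$. Over the ball $r<R$,

$$\int f_0^4=\frac{4IA^4R^3}{\pi^2},\qquad\int f_0^2=\frac{2A^2R^3}\pi,\qquad\int|\nabla f_0|^2=2\pi A^2R .$$

The logarithms average to $\Lambda+\ell_k$, which gives (16).

By Lemma 1, $A^4=U_0N\,[1+O(1/R)]$ and $E_{cl}=\frac{16\pi}3U_0R^3[1+O(1/R)]$. Substituting these into $C_1=4\pi E_1/(g^2E_{cl})$ gives (17). ∎

The first three terms of (16) are of order $N^{7/4}$, $N^{5/4}$ and $N^{3/4}$, each times $\ln N$. The last two are of order $N^{3/4}$. The matter loop, the only contribution kept in [3], supplies just the term $2\mathcal V(M^2)$.

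A change of scheme, or an $N$-independent finite counterterm, adds multiples of $\int f^4=O(N^{7/4})$ and $\int f^2=O(N^{5/4})$, together with terms of order $N^{3/4}$. None of these alters the coefficient $3I/128\pi^4\approx1.62\times10^{-4}$ of $N\ln N$.

There is a wide range in which (16) is both accurate and a small correction. Under $(g,\lambda,v^2,N)\to(\alpha g,\alpha\lambda,v^2/\alpha,N/\alpha)$, the operator $K$, and hence $E_1$, is unchanged, while $E_{cl}\to E_{cl}/\alpha$. At weak coupling and fixed $g/\lambda$ this range is $\lambda N\gg1$ with $g^2N\ln(\lambda N)$ small.

### B. The matter loop at every $N$

Let $E_q(N)$ be the infimum of $E_N[\phi]+E_{vac}[\phi]$ over all profiles, spherical or not. This is the energy that [3] approximates.

**Theorem 2.** *Let $m<2M$, $\epsilon<1$ and $\delta<1$. For every $N>0$,*

$$\min\{(1-\epsilon)^{1/4},(1-\delta)^{1/2}\}\le\frac{E_q(N)}{E_{cl}(N)}\le1+\frac g{48\pi^2}.\tag{18}$$

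*Moreover, $E_q/E_{cl}=(1-\epsilon)^{1/4}+O(N^{-1/4})$.*

*Proof.* By (7), (8) and Lemma 2, every profile satisfies

$$E_N+E_{vac}\ge(1-\delta)T+(1-\epsilon)P+N\omega .\tag{19}$$

Let $\alpha$ be the minimum in (18). By (3), $\alpha E_{cl}\le\alpha^2T+\alpha^4P+N\omega$, which is at most the right side of (19). This proves the lower bound.

For a profile with $0\le\phi\le v$ that is optimal under dilations, the same formulas give

$$E_{vac}\le\frac{g(2-a_1)}{24\pi^2}\,T\le\frac g{48\pi^2}E_N .\tag{20}$$

Applying this to the classical minimizer proves the upper bound.

Finally, after rescaling $\phi$, the right side of (19) is the classical functional of a model with bag constant $(1-\epsilon)U_0$. By Lemma 1 its minimum is

$$\tfrac{4\pi}3[4(1-\epsilon)U_0]^{1/4}N^{3/4}+O(N^{1/2}).$$

A trial profile that vanishes in a ball and has a wall of unit width attains this value up to $O(N^{1/2})$, by (7), (8) and Lemma 2. ∎

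For $g=\lambda=1$, expanding in $m^2/M^2=1/3$ gives $a_1\approx1.07$ and $a_2\approx0.002$. Hence $\epsilon\approx0.0382$ and $\delta\approx0.0045$, and for all $N$

$$0.9903\le E_q/E_{cl}\le1.0022 .$$

The lower bound in (18) is the exact large-$N$ limit here, so it cannot be improved.

To first order in the loop, the matter contribution to $C_1$ tends to $-3(1+2a_2)/8\pi\lambda$, which is about $-0.120$ at these couplings. Inequality (20) also applies to the optimized Gaussians of [3], and bounds their coefficient by $1/12\pi g\approx0.027$ for all $N$. The extrapolated value $1.64$ is therefore excluded even within that ansatz.

Setting $N=0$ in (19) shows that, for $\delta\le1$, the vacuum is a global minimum of this functional whenever $\epsilon\le1$. For $\epsilon>1$ a large empty bag has negative energy. Thus no inhomogeneous instability precedes the homogeneous one of Linde and Weinberg [18]. For $\lambda=1$ the threshold is $g\approx5.13$, in agreement with the numerical observation $g\gtrsim5$ of [3].

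## VII. Summary and discussion

We have shown the following.

(i) The complete one-loop energy of a large bag is given by (16), with an error of the order of its surface area.

(ii) The coefficient $C_1(N)$ grows as $N\ln N$ with a universal prefactor. At fixed couplings, the expansion (1) about the classical bag is therefore not uniform in $N$, contrary to the extrapolation in [3].

(iii) The matter loop alone is small for every $N$, and obeys the explicit bounds (18).

(iv) With the matter loop included and $\delta\le1$, the vacuum is stable against bags of all shapes exactly when $\epsilon\le1$.

The reason for (ii) is that the condensate inside the bag grows as $N^{1/4}$ and gives the Higgs field a mass of the same order. As an indication of scale, at $g=\lambda=1$ and $\mu=v$ the leading term of (17) makes $E_1$ comparable to $E_{cl}$ near $N\sim3\times10^4$.

This growth does not mean that larger bags are unbound. It means that the classical profile is no longer a good starting point. Reference [9] argues that the profile then flattens and the energy becomes linear in $N$. We have not proved that, since our results are one-loop statements. They also concern only the scalar model, and fermion and gauge loops would require separate estimates.

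## Appendix: Proof of Lemma 1

**Scales.** A trial profile that vanishes in a ball and has a wall of unit width gives $E_{cl}\le CN^{3/4}$. Hence $\omega\le CN^{-1/4}$. This forces $\phi(0)<v/2$, so $\rho$ is defined. From $P\ge c\rho^3$ we get $\rho\le CN^{1/4}$. Comparing $L$ with the well $-\Delta+\frac14M^2\mathbf 1_{r>\rho}$ gives $\omega\ge c/(1+\rho)$. So $\rho$ and $R$ are both of exact order $N^{1/4}$.

**Upper bounds on $f$.** The first equation in (2) is equivalent to

$$r(f-f_0)=\int_0^r\frac{\sin\omega(r-r')}\omega\,g\phi^2f\,r'\,dr'.\tag{A1}$$

Thus $f\ge f_0$ for $r\le R$. This gives $N\ge2A^2R^2$, and so $A\le CR$. Next,

$$-r^2f'=\int_0^r(\omega^2-g\phi^2)f\,r'^2dr'\le\tfrac13\omega^2A\min(r,\rho)^3,$$

so $|f'|\le C$.

For $r\ge\rho$ we have $(rf)''\ge\kappa^2rf$ with $\kappa=M/3$. Since $rf$ decays, $f'\le-\kappa f$ there. Hence $f(\rho)\le C$. It follows that $f\le Ce^{-\kappa d}$ outside and $f\le C(1+d)$ inside.

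**Lower bound on $f$.** Define

$$e(r)=\tfrac12\big(f'^2+\phi'^2+\omega^2f^2-g\phi^2f^2\big)-U(\phi).$$

By (2),

$$e(r)=\int_r^\infty\frac2{r'}(f'^2+\phi'^2)\,dr'\ge0.\tag{A2}$$

For $r\le\rho$ we have $U\ge U(v/2)$, so $-f'+\phi'+\omega f\ge c$. Integrating from $r$ to $\rho$ gives $(1+\omega\rho)f(r)+v/2\ge cd$. This proves (c), and shows that $A\ge cR$.

**Exponential estimates.** By (c), $\Delta\phi\ge(gf^2-m^2/2)\phi\ge\phi$ for $r\le\rho-C$. Comparison with $\sinh r/r$ gives $\phi\le Ce^{-cd}$ inside. Equation (A1) then gives $|f-f_0|\le Ce^{-cd}$ inside.

Outside, $\Delta(v-\phi)\ge c(v-\phi)-Ce^{-2\kappa d}$. The maximum principle gives $v-\phi\le Ce^{-cd}$.

Interior elliptic estimates on unit balls extend these bounds to two derivatives, since the coefficients grow only polynomially in $d$. This proves (b).

**Radius and amplitude.** If $R\le\rho$, then $f_0(R)=0$ together with (b) and (c) gives $\rho-R\le C$. If $R>\rho$, then $C\ge f_0(\rho)\ge A(1-\rho/R)$ gives $R-\rho\le C$.

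Now evaluate (A2) at $r=0$. By (b),

$$\tfrac12\omega^2A^2-U_0=\int_0^R\frac2rf_0'^2\,dr+O(1/R)=\tfrac12\omega^2A^2-\tfrac12f_0'(R)^2+O(1/R).$$

Since $f_0'(R)=-A/R$, we obtain $A=\sqrt{2U_0}\,R+O(1)$.

Finally, (b) gives $N=2A^2R^2+O(R)$, $T=O(R^2)$ and $P=\frac{4\pi}3U_0R^3+O(R^2)$. The rest of (a) follows. ∎

## References

1. R. Friedberg, T. D. Lee and A. Sirlin, Phys. Rev. D **13**, 2739 (1976).
2. S. Coleman, Nucl. Phys. B **262**, 263 (1985).
3. M. P. Crichigno and E. Shuryak, arXiv:0909.5629.
4. E. Farhi, N. Graham, P. Haagensen and R. L. Jaffe, Phys. Lett. B **427**, 334 (1998).
5. N. Graham, arXiv:hep-th/0105009.
6. M. P. Crichigno, V. V. Flambaum, M. Yu. Kuchiev and E. Shuryak, arXiv:1006.0645.
7. A. Kovtun, arXiv:2110.05222.
8. Y.-X. Su, Q.-X. Xie and S.-Y. Zhou, arXiv:2605.25243.
9. E. Kim, E. Nugaev and Y. Shnir, arXiv:2405.09262.
10. S. Coleman and E. Weinberg, Phys. Rev. D **7**, 1888 (1973).
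11. W. A. Strauss, Commun. Math. Phys. **55**, 149 (1977).
12. J. Heeck and M. Sokhashvili, arXiv:2303.09566.
13. S. Golden, Phys. Rev. **137**, B1127 (1965); K. Symanzik, J. Math. Phys. **6**, 1155 (1965); C. J. Thompson, J. Math. Phys. **6**, 1812 (1965).
14. R. Rajaraman and E. J. Weinberg, Phys. Rev. D **11**, 2950 (1975).
15. A. Laptev and T. Weidl, Acta Math. **184**, 87 (2000).
16. R. Benguria and M. Loss, Math. Res. Lett. **7**, 195 (2000).
17. I. M. Gelfand and A. M. Yaglom, J. Math. Phys. **1**, 48 (1960).
18. A. D. Linde, JETP Lett. **23**, 64 (1976); S. Weinberg, Phys. Rev. Lett. **36**, 294 (1976).
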